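\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\digr{{\mathcal G}}
\def\Rpnn{{\mathbb R}_+^{n\times n}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\off{\operatorname{off}}

\title{Bounds on the Index of Convergence of Digraphs with Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normalized max-algebraic powers of an irreducible $n\times n$ matrix are eventually periodic. Wielandt's bound $(n-1)^2+1$ holds for the transients of the critical rows, but the transient of the whole matrix can be arbitrarily large. We determine how large it can be for typical weights. If the weights of an arbitrary weighted digraph are multiplied by independent log-normal factors, the transient is at most of order $n^{5/2}$, up to logarithms. This order is attained, even by identically distributed weights. The dependence on the noise level and on the probability of failure is also sharp up to logarithms. We further bound the transient in terms of the period and the index of convergence of the unweighted digraph. For a matrix with independent uniform entries the transient is polylogarithmic: it has order $\log n$ with limiting probability $1-1/e$, and order between $\log^3n$ and $\log^6n$ otherwise.
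\end{abstract}

\section{Introduction}

We prove bounds on the transient of a whole max-algebraic matrix, noncritical rows included, which hold for all weights outside a set of small probability. The main bound has order $n^{5/2}$, and this exponent cannot be lowered.

The index of convergence of an unweighted digraph has been bounded by Wielandt~\cite{Wie}, Dulmage and Mendelsohn~\cite{DM}, Schwarz~\cite{Sch}, Kim~\cite{Kim}, and Gregory, Kirkland and Pullman~\cite{GKP}. Merlet, Nowak, Schneider and Sergeev~\cite{MNSS} extended these bounds to the critical rows and columns of a weighted digraph. They also pointed out that no such extension is possible for the remaining entries, already for $n=2$. The known bounds for the whole matrix, due to Hartmann and Arguelles~\cite{HA}, Charron-Bost, F\"ugger and Nowak~\cite{CFN}, Merlet, Nowak and Sergeev~\cite{MNS}, and Kennedy-Cochran-Patrick et al.~\cite{KMNS}, have worst-case order $n^2\Delta/\gamma$. Here $\Delta$ is the spread of the logarithms of the weights, and $\gamma$ is a gap between cycle means, which may be arbitrarily small.

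This leaves open whether long transients are the rule or the result of accidental near-ties. We study the question by smoothed analysis, in the sense of Spielman and Teng~\cite{ST}: an adversary chooses the digraph and the weights, and the weights are then slightly perturbed. Isolation arguments~\cite{MVV,BV} show that $1/\gamma$ is then polynomial in~$n$, and arguments of this kind were used for mean-payoff games by Loff and Skomra~\cite{LS}. They do not identify the order of the transient. We also treat matrices with independent uniform entries. Their critical cycle was described by Mathieu and Wilson~\cite{MW} and by Ding, Sun and Wilson~\cite{DSW}. To our knowledge their transient has not been estimated before.

The exponent $5/2$ comes from a trade-off. A walk that circles a noncritical cycle remains optimal until its accumulated loss pays for a detour to the critical cycle. The length of the detour must be divisible by the period, and this can make the detour very expensive. We show that it is so expensive only if the part of the digraph around the critical cycle consists of many cyclic layers. Most of these layers are thin, and thin layers force the maximum cycle mean to fluctuate, which makes a near-tie unlikely.

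The results are stated in Main Theorems~\ref{t:main}--\ref{t:uniform} and proved in Sections~\ref{s:red}--\ref{s:precision}.

\section{Preliminaries and Statement of Results}

\subsection{Digraphs, Max Algebra, and Transients}

Digraphs may have loops. The length of a walk $W$ is denoted by $\ell(W)$. A {\em path} is a walk without repeated nodes, and a {\em cycle} is a nonempty closed walk without repeated nodes other than its ends. We write $\log$ for the natural logarithm.

The digraph $\digr(A)$ of $A\in\Rpnn$ has an edge $(i,j)$ of weight $a_{i,j}$ whenever $a_{i,j}>0$. The matrix is {\em irreducible} if $\digr(A)$ is strongly connected. The $(i,j)$ entry of the max-algebraic power $A^{\otimes t}$ is the largest product of weights along a walk of length $t$ from $i$ to $j$, and is $0$ if there is no such walk. The largest geometric mean of the weights on a cycle is denoted by $\lambda(A)$. Cycles attaining it are {\em critical}.

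\begin{definition}[Transient]
Let $A$ be irreducible. Its {\em transient} $T(A)$ is the least $t\geq0$ such that $A^{\otimes(t+p)}=\lambda(A)^pA^{\otimes t}$ for some $p\geq1$. The {\em index of convergence} $T(\digr)$ of a strongly connected digraph $\digr$ is the transient of its $0$--$1$ adjacency matrix.
\end{definition}

The transient is finite by the theorem of Cohen et al.~\cite{CDQV}. Comparing zero patterns shows that $T(\digr(A))\leq T(A)$. Every orbit $z(t+1)=A\otimes z(t)$ is periodic, after normalization, from time $T(A)$ on.

In all our random models there is almost surely exactly one critical cycle. We denote it by $C$ and its length by $g$. Thus $g$ is both the girth of the critical graph and the eventual period of the normalized powers.

\subsection{Random Weights}

\begin{definition}[Perturbed matrix]
Let $B\in\Rpnn$ be irreducible, $n\geq2$, and let $\sigma>0$. The {\em $\sigma$-perturbation} of $B$ is the matrix $A$ with entries $a_{i,j}=b_{i,j}\exp(\sigma\xi_{i,j})$, where the $\xi_{i,j}$ are independent standard Gaussian variables. Its {\em relative spread} is
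\[
\kappa=\frac1\sigma\log\frac{\max b_{i,j}}{\min\{b_{i,j}:b_{i,j}>0\}}.
\]
\end{definition}

The case $\kappa=0$ is that of independent identically distributed weights on an arbitrary strongly connected digraph.

\begin{maintheorem}\label{t:main}
There is an absolute constant $K$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] Let $A$ be the $\sigma$-perturbation of any irreducible $B\in\Rpnn$, and let $0<\eps\leq1/2$. With probability at least $1-\eps$,
\[
T(A)\leq K\,\frac{1+\kappa}{\eps}\,n^2\sqrt g\,\log^2\frac n\eps
\leq K\,\frac{1+\kappa}{\eps}\,n^{5/2}\log^2\frac n\eps .
\]
\item[{\rm(ii)}] For infinitely many $n$, and all $\sigma>0$ and $\kappa\geq0$, there is an irreducible $B\in\Rpnn$ whose $\sigma$-perturbation $A$ has relative spread $\kappa$ and satisfies
\[
\P\Big(T(A)\geq\frac{1+\kappa}{K\eps}\,n^{5/2}\Big)\geq\eps
\qquad\text{for all }0<\eps\leq1/4.
\]
\end{itemize}
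\end{maintheorem}

The next result transfers every bound for unweighted digraphs to the whole weighted matrix. It is the stronger of the two when the period or the index of convergence is small.

\begin{maintheorem}\label{t:transfer}
There is an absolute constant $K$ such that, in the setting of Main Theorem~\ref{t:main}(i) and with $\digr=\digr(B)$, with probability at least $1-\eps$,
\[
T(\digr)\leq T(A)\leq K\,\frac{1+\kappa}{\eps}\;g\,\big(T(\digr)+g\big)\log\frac n\eps .
\]
\end{maintheorem}

\begin{remark}
Any of the bounds in~\cite{Wie,DM,Sch,Kim,GKP} can be substituted for $T(\digr)$ on the right. For bounded $g$, $\kappa$ and $1/\eps$, they therefore hold for all entries of $A$, up to a factor $O(\log n)$. By Main Theorem~\ref{t:main}(ii), some dependence on $g$ is necessary.
\end{remark}

Our last result concerns the plainest model of a random matrix.

\begin{maintheorem}\label{t:uniform}
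Let the entries of $A\in\Rpnn$ be independent and uniform on $(0,1)$, and let $\mathcal E_n$ be the event that $\lambda(A)\geq\exp(-1/(en))$. Then $\P(\mathcal E_n)\to1-1/e$. For every $\eps>0$ there is $K_\eps$ such that, for all large $n$, the following hold with probability at least $1-\eps$:
\begin{itemize}
\item[{\rm(i)}] $\max(g,K_\eps^{-1}\log n)\leq T(A)\leq K_\eps\,g\,(g+\log n)$;
\item[{\rm(ii)}] if $\mathcal E_n$ occurs, then $K_\eps^{-1}\log n\leq T(A)\leq K_\eps\log n$;
\item[{\rm(iii)}] if $\mathcal E_n$ does not occur, then $K_\eps^{-1}\log^3n\leq T(A)\leq K_\eps\log^6n$.
\end{itemize}
\end{maintheorem}

\subsection{Costs}

The proofs use additive notation. Give each edge $e$ the weight $x_e$ equal to $\log a_e$ times a fixed positive constant. Let $x(W)$ be the sum of these weights along a walk $W$, and put $\lambda=x(C)/g$.

\begin{definition}[Costs]
The {\em cost} of a walk is $c(W)=\lambda\ell(W)-x(W)$. We write $c_t(i,j)$ for the least cost of a walk of length $t$ from $i$ to $j$. We write $c^\infty_t(i,j)$ for the infimum of the costs of the walks from $i$ to $j$ that meet $C$ and have length congruent to $t$ modulo $g$. Both are $+\infty$ if there are no such walks. Finally, $\off(W)$ is the number of steps of $W$ along edges outside $C$.
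\end{definition}

Closed walks have nonnegative cost, and $C$ is the only cycle of cost zero. The transient is the time from which the sequence $(c_t)$ is periodic. The quantity $c_t^\infty$ is the CSR term of~\cite{MNS}, read in terms of walks.

\section{Two Deterministic Bounds}\label{s:red}

Throughout this section $A$ is irreducible and has a unique critical cycle. Both lemmas follow the scheme of~\cite{HA,MNS}: remove closed subwalks, then compare the walks that meet $C$ with those that do not.

For a node $v$, let $\beta(v)$ be the least cost of a closed walk that passes through $v$, meets $C$, and has length divisible by $g$. It is finite, since any closed walk can be repeated $g$ times. For a cycle $Z$, let $\beta(Z)$ be the minimum of $\beta$ over its nodes.

\begin{lemma}\label{l:detour}
Let $\tau>0$ be such that $\beta(Z)\ell(Z)\leq\tau\,c(Z)$ for every cycle $Z$ that does not meet $C$. Then $c_t=c_t^\infty$ for all $t\geq2gn+\tau$. In particular, $T(A)\leq2gn+\tau+1$.
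\end{lemma}

\begin{proof}
Mark one visit of a walk to a node. If the part before or after the mark has at least $gn$ edges, it visits some node at two times that are congruent modulo $g$. We can delete the closed subwalk between them. Repeating this, we obtain a walk of length less than $2gn$ with the same ends, the same length modulo $g$, the marked visit, and no greater cost.

Marking a visit to $C$ shows that a finite $c_t^\infty(i,j)$ is attained by a walk of length less than $2gn$. Inserting copies of $C$ gives $c_t\leq c_t^\infty$ for $t\geq2gn$.

For the reverse inequality we need only consider a walk $W$ of length $t\geq2gn+\tau$ that does not meet $C$. Mark a visit to a node $v$ that minimizes $\beta$ on $W$, and shorten $W$ as above. The deleted subwalks decompose into cycles $Z$ of total length at least $\tau$. Each of them satisfies $c(Z)\geq\beta(v)\ell(Z)/\tau$, so the cost has dropped by at least $\beta(v)$. Now insert at $v$ a closed walk attaining $\beta(v)$. The result meets $C$, has length congruent to $t$, and costs at most $c(W)$.
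\end{proof}

Some $\tau$ always satisfies the hypothesis. Since $(c_t)$ is periodic from time $T(A)$ on, it follows that
\begin{equation}\label{e:limit}
c_t=c_t^\infty\qquad\text{for all }t\geq T(A).
\end{equation}

A {\em stretch} of a walk is a maximal nonempty subwalk that uses no edge of $C$.

\begin{lemma}\label{l:stretch}
Let $F$ be an upper bound for all finite values $c_t^\infty(i,j)$. Suppose that $\off(W)\leq N$ for every walk $W$ that has cost at most $F$ and at most $g+1$ stretches. Then $T(A)\leq N+3g^2$.
\end{lemma}

\begin{proof}
Let $t\geq N+2g^2$. If there is a walk of length $t$ from $i$ to $j$, then $c_t^\infty(i,j)$ is finite, and hence at most $F$. If this walk does not meet $C$, it is a single stretch of length greater than $N$, so it costs more than $F$. Thus $c_t\geq c_t^\infty$.

Conversely, among the walks attaining a finite $c_t^\infty(i,j)$, take one with the fewest stretches. Every stretch $Y$ other than the first and the last has both ends on $C$. Let $Y^\circ$ be the walk along $C$ with the same ends and fewer than $g$ edges. Then $c(Y^\circ)\leq c(Y)$, because closing both walks along $C$ gives cost zero for $Y^\circ$ and a nonnegative cost for $Y$.

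Suppose there are at least $g$ such stretches. By the pigeonhole principle, the numbers $\ell(Y)-\ell(Y^\circ)$ sum to a multiple of $g$ over some nonempty subfamily. Replacing each $Y$ in it by $Y^\circ$ contradicts our choice of the walk.

So the walk has at most $g+1$ stretches, with total length at most $N$, and at most $g+2$ runs along $C$. After deleting full turns of $C$ it has length at most $N+(g+2)(g-1)\leq t$. Inserting copies of $C$ gives $c_t\leq c_t^\infty$.
\end{proof}

\section{Proof of the Transfer Bound}\label{s:transfer}

In this section and the next, $x_e=\sigma^{-1}\log a_e=y_e+\xi_e$. The numbers $y_e$ are fixed and lie in an interval of length $\kappa$. We put
\[
\Lambda=\log(n/\eps)>1,\qquad M=10\sqrt\Lambda,\qquad\Delta=\kappa+2M.
\]
It is enough to prove the bounds with failure probability $O(\eps)$, since we can then divide $\eps$ by a constant. All implied constants in these two sections are absolute.

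Call an event {\em negligible} if its probability is at most $2e^{-M^2/2}=2(\eps/n)^{50}$. A union of at most $3(n/\eps)^8$ negligible events has probability at most $\eps$. Each event $|\xi_e|>M$ is negligible. When none of them occurs, every edge has cost at most $\Delta$.

The next lemma isolates the critical cycle by moving all its weights at once. It is a change of measure of the kind used for lower bounds on fluctuations, see~\cite{Cha}. Its loss depends on the length of $C$ and only logarithmically on the number of edges.

\begin{lemma}\label{l:robust}
Put $\delta_g=\eps/(2gM)$. With probability at least $1-2\eps$, every closed walk $Z$ satisfies $c(Z)\geq\delta_g\off(Z)$.
\end{lemma}

\begin{proof}
Fix a cycle $C_0$, of length $k$. Let $\mathcal A(C_0)$ be the set of vectors $\xi$ with $\max_e|\xi_e|\leq M$ for which $C_0$ is the unique critical cycle. Let $\mathcal A'(C_0)$ be its translate obtained by adding $\delta_k$ on every edge of $C_0$. The translation multiplies the Gaussian density by at least $\exp(-k\delta_kM-k\delta_k^2/2)\geq1-\eps$. Hence $\P(\mathcal A'(C_0))\geq(1-\eps)\P(\mathcal A(C_0))$.

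Let $x$ be the weight vector of a point of $\mathcal A'(C_0)$, and put $\lambda_0=x(C_0)/k$. Before the translation, the maximum cycle mean was $\lambda_0-\delta_k$. So a closed walk $Z$ with $s$ steps outside $C_0$ satisfies
\[
x(Z)-\delta_k(\ell(Z)-s)\leq(\lambda_0-\delta_k)\ell(Z),
\]
that is, $\lambda_0\ell(Z)-x(Z)\geq\delta_ks$. Thus $C_0$ is the unique critical cycle for $x$, and the claim holds for $x$. In particular, the sets $\mathcal A'(C_0)$ are disjoint. Their total probability is at least $(1-\eps)^2$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:transfer}]
Assume that $\max_e|\xi_e|\leq M$ and that the conclusion of Lemma~\ref{l:robust} holds. Let $d$ be the greatest common divisor of the cycle lengths in $\digr$, so that $d$ divides $g$. All walks between two given nodes have congruent lengths modulo $d$, and every length at least $T(\digr)$ in that class occurs~\cite{BR}.

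Suppose that $c_t^\infty(i,j)$ is finite, and fix a node $u$ of $C$. Go from $i$ to $u$ in at least $T(\digr)$ and fewer than $T(\digr)+d$ steps. Then go from $u$ to $j$ in at least $T(\digr)$ and fewer than $T(\digr)+g$ steps, chosen so that the total length is congruent to $t$ modulo $g$. This shows that $c_t^\infty(i,j)\leq F:=2(T(\digr)+g)\Delta$.

In particular, any walk can be closed at an additional cost of at most $F$. By Lemma~\ref{l:robust}, a walk of cost at most $F$ therefore has at most $2F/\delta_g$ steps outside $C$. Lemma~\ref{l:stretch} gives
\[
T(A)\leq8\,g\,(T(\digr)+g)\,\Delta M/\eps+3g^2,
\]
and $\Delta M=O((1+\kappa)\Lambda)$.
\end{proof}

\section{Proof of the $n^{5/2}$ Bound}\label{s:main}

We prove Main Theorem~\ref{t:main}(i). First we place $C$ in a set of edges that is cheap to travel in and belongs to a small family fixed in advance. The cyclic structure of this set then controls both the cost of detours and the gap to distant cycles.

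\subsection{Clusters}

We need a form of the sparse covers of Awerbuch and Peleg~\cite{AP}, and include the short proof.

\begin{lemma}\label{l:cover}
Let $H$ be an undirected graph with $m$ vertices. There are at most $1+\log_2m$ families of sets of vertices such that:
\begin{itemize}
\item[{\rm(i)}] the sets in one family are pairwise disjoint;
\item[{\rm(ii)}] any two vertices of one set are at distance at most $4\log_2m+2$ in $H$;
\item[{\rm(iii)}] each vertex lies, together with all its neighbors, in one of the sets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices for which (iii) does not yet hold. We build one more family as follows. Choose $e\in U$, and let $B_k$ be the ball of radius $k$ around $e$. Take the least even $k\geq0$ with $|B_{k+2}\cap U|\leq2|B_k\cap U|$, so that $k\leq2\log_2m$. Form the set consisting of $B_k\cap U$ and all neighbors of its elements. It lies in $B_{k+1}$. Delete $B_{k+2}$ from $U$, and repeat until $U$ is empty.

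The sets formed later avoid $B_{k+1}$, so the family is disjoint. It establishes (iii) for at least half of the initial set $U$. Hence $1+\log_2m$ families suffice.
\end{proof}

Put $h=n^{-1/2}$, and let $\lambda_y$ be the maximum cycle mean for the weights $y_e$. Let $\mathcal M$ be the set of multiples of $h$ in $[\lambda_y-M-h,\lambda_y+M]$. Then $|\mathcal M|\leq22\sqrt{n\Lambda}\leq(n/\eps)^4$. If $\max_e|\xi_e|\leq M$, then $\lambda\in[\mu,\mu+h)$ for some $\mu\in\mathcal M$.

For $\mu\in\mathcal M$ and distinct edges $e,f$, define
\[
\rho_\mu(e,f)=\min_W\big(\mu\ell(W)-x(W)\big).
\]
Here $W$ ranges over the closed walks that consist of $e$, a path, $f$ and another path, the paths being possibly empty. Such a walk has at most $2n$ edges and uses none more than four times. So $\rho_\mu(e,f)$ is a $3\sqrt n$-Lipschitz function of $\xi$ in the Euclidean norm.

For an $L$-Lipschitz function $\phi$ of a standard Gaussian vector, $\P(|\phi-\E\phi|>Lz)\leq2e^{-z^2/2}$, see~\cite[Theorem~5.6]{BLM}. Put $s=3M\sqrt n$. Outside a negligible event we therefore have
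\begin{equation}\label{e:conc}
|\rho_\mu(e,f)-\E\rho_\mu(e,f)|\leq s.
\end{equation}

\begin{definition}[Clusters and layers]
The vertices of the graph $H_\mu$ are the edges of $\digr$, and $e,f$ are adjacent if $\E\rho_\mu(e,f)\leq s$. Apply Lemma~\ref{l:cover} to $H_\mu$. Those of the resulting sets that contain a cycle of $\digr$ are the {\em $\mu$-clusters}.

A set $Q$ of edges is {\em $d$-layered} if their ends can be labeled by residues modulo $d$ so that the label increases by one along every edge of $Q$. For a cluster $Q$, let $d_Q$ be the largest such $d$.
\end{definition}

The clusters do not depend on $\xi$. There are at most $n^4$ of them for each $\mu$. The number $d_Q$ divides the length of every cycle in $Q$, so $d_Q\leq n$. Put
\[
r=3s\,(8\log_2n+2)=O\big(\sqrt n\,\Lambda^{3/2}\big).
\]

\begin{lemma}\label{l:cluster}
Suppose that $\max_e|\xi_e|\leq M$ and that~\eqref{e:conc} holds for all $\mu,e,f$. Let $\mu\in\mathcal M$ satisfy $\lambda\in[\mu,\mu+h)$. Then some $\mu$-cluster $Q$ contains $C$, and:
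\begin{itemize}
\item[{\rm(i)}] $\beta(v)\leq gr$ for every end $v$ of an edge of $Q$;
\item[{\rm(ii)}] $\beta(v)\leq2n\Delta d_Q+2gr$ for every node $v$.
\end{itemize}
\end{lemma}

\begin{proof}
For distinct edges $e,f$ of $C$, the walk $C$ shows that $\rho_\mu(e,f)\leq0$. By~\eqref{e:conc} they are adjacent in $H_\mu$. So $C$ lies in a $\mu$-cluster $Q$, by Lemma~\ref{l:cover}(iii).

Any two edges adjacent in $H_\mu$ lie on a closed walk of cost at most $2s+2nh\leq3s$. Fix a node $u$ of $C$. Splice these closed walks along a shortest path in $H_\mu$, starting from the edge of $C$ that leaves $u$. By Lemma~\ref{l:cover}(ii), every $f\in Q$ then lies on a closed walk $W_f$ from $u$ to $u$ of cost at most $r$. Repeating $W_f$ exactly $g$ times proves~(i).

Call a closed walk from $u$ to $u$ {\em cheap} if it costs at most $2r$. Let $d$ be the greatest common divisor of the lengths of cheap walks. It divides $g$, since $C$ is cheap.

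Suppose that $W_f$ and $W_{f'}$ visit the same node after $a$ and $a'$ steps, respectively. Exchange their final parts at this node. The two new closed walks have nonnegative costs with sum at most $2r$, so both are cheap. Thus $d$ divides both $a+\ell(W_{f'})-a'$ and $\ell(W_{f'})$, whence $a\equiv a'\pmod d$. Labeling nodes by their times of visit shows that $Q$ is $d$-layered. Therefore $d\leq d_Q$.

Now let $v$ be any node. Some closed walk through $u$ and $v$ has at most $2n$ edges. Repeating it $d$ times gives a closed walk of cost at most $2n\Delta d$ and of length divisible by $d$. The lengths of cheap walks generate the group $d\mathbb Z/g\mathbb Z$, so every element of this group is a sum of fewer than $g$ of them. Adding fewer than $g$ cheap walks therefore makes the length divisible by $g$. This proves~(ii).
\end{proof}

\subsection{Thin Layers and the Gap}

For a cluster $Q$, let $\lambda_Q$ be the maximum mean of a cycle in $Q$. Let $\lambda'_Q$ be the maximum mean of a cycle with no edge in $Q$, or $-\infty$ if there is none. Put
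\[
\eps'=\frac{\eps}{50(1+2\log_2n)},\qquad
\gamma_Q=\frac{\eps'\sqrt{d_Q}}{8nM}.
\]

\begin{lemma}\label{l:gap}
With probability at least $1-2\eps$, there is no pair of $\mu\in\mathcal M$ and a $\mu$-cluster $Q$ for which
\begin{equation}\label{e:bad}
\lambda\in[\mu,\mu+h)\quad\text{and}\quad0<\lambda_Q-\lambda'_Q\leq\gamma_Q.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$ and $Q$, and write $d=d_Q$. Let $\mathcal B_{\mu,Q}$ be the event~\eqref{e:bad}. We compare it with the event
\[
\mathcal D_{\mu,Q}=\{\lambda\in[\mu,\mu+2h)\text{ and }\lambda_Q>\lambda'_Q\}.
\]

Let $V_0,\dots,V_{d-1}$ be the label classes of a $d$-layering of $Q$, indexed modulo $d$. Fewer than $d/4$ of them have more than $4n/d$ nodes. So the set $J$ of indices $i$ with $|V_i|,|V_{i+1}|\leq4n/d$ has at least $d/2$ elements. Let $D$ be the set of edges of $Q$ that start in a class $V_i$ with $i\in J$. Then $0<|D|\leq16n^2/d$. Every cycle in $Q$ has the same fraction $\theta=|J|/d\geq1/2$ of its edges in $D$.

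Put $\alpha=|D|^{-1/2}$, so that $\alpha\geq\sqrt d/(4n)$, and let $\zeta=\alpha\sum_{e\in D}\xi_e$. This is a standard Gaussian variable. It is independent of the projection $\xi^\perp$ of $\xi$ orthogonal to the indicator vector of $D$. Fix $\xi^\perp$. Raising $\zeta$ by $z$ adds $\alpha z$ to every weight in $D$. Hence, as functions of $\zeta$:
\begin{itemize}
\item $\lambda_Q$ is affine with slope $\theta\alpha$;
\item $\lambda'_Q$ is constant;
\item $\lambda$ is nondecreasing with slope at most $\alpha$.
\end{itemize}

Put $z_0=\sqrt d/(4n\alpha M)$. Then $z_0\leq1/M$ and $\alpha z_0\leq h$. The values of $\zeta$ for which $\mathcal B_{\mu,Q}$ occurs lie in an interval of length $2\gamma_Q/\alpha=\eps'z_0$. Suppose that one of them, say $\zeta_0$, satisfies $|\zeta_0|\leq M$. Then $\mathcal D_{\mu,Q}$ occurs for every $\zeta\in[\zeta_0,\zeta_0+z_0]$. On $[\zeta_0-z_0,\zeta_0+z_0]$ the Gaussian density varies by a factor of at most $\exp(2z_0(M+z_0))\leq e^3$. Integrating over $\xi^\perp$, we obtain
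\begin{equation}\label{e:compare}
\P(\mathcal B_{\mu,Q}\text{ and }|\zeta|\leq M)\leq e^3\eps'\,\P(\mathcal D_{\mu,Q}).
\end{equation}

Few of the events $\mathcal D_{\mu,Q}$ can occur together. At most two values of $\mu$ satisfy $\lambda\in[\mu,\mu+2h)$. Distinct clusters $Q_1,Q_2$ of one family are disjoint, so $\lambda_{Q_1}\leq\lambda'_{Q_2}$ and $\lambda_{Q_2}\leq\lambda'_{Q_1}$. Thus at most one cluster in each family has $\lambda_Q>\lambda'_Q$. It follows that
\[
\sum_{\mu,Q}\P(\mathcal D_{\mu,Q})\leq2(1+2\log_2n).
\]
The right-hand sides of~\eqref{e:compare} therefore sum to at most $\eps$. The events $|\zeta|>M$ are negligible, and there are at most $(n/\eps)^8$ of them.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:main}(i)]
With probability $1-O(\eps)$, the hypotheses of Lemma~\ref{l:cluster} and the conclusions of Lemmas~\ref{l:robust} and~\ref{l:gap} all hold. Let $Q\supseteq C$ be the cluster of Lemma~\ref{l:cluster}. Then $d_Q\leq g$ and $\lambda_Q=\lambda>\lambda'_Q$. By Lemma~\ref{l:gap}, $\lambda-\lambda'_Q>\gamma_Q$.

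Let $Z$ be a cycle that does not meet $C$. Lemma~\ref{l:robust} gives $c(Z)/\ell(Z)\geq\delta_g$. If $Z$ has an edge in $Q$, then $\beta(Z)\leq gr$. Otherwise $c(Z)/\ell(Z)>\gamma_Q$ as well, and $\beta(Z)\leq2n\Delta d_Q+2gr$. In both cases
\[
\frac{\beta(Z)\ell(Z)}{c(Z)}\leq\frac{2n\Delta d_Q}{\gamma_Q}+\frac{2gr}{\delta_g}
=O\Big(\frac{(1+\kappa)\,n^2\sqrt{d_Q}\,\Lambda^2}{\eps}+\frac{g^2\sqrt n\,\Lambda^2}{\eps}\Big).
\]
Since $d_Q\leq g\leq n$, the right-hand side is $O((1+\kappa)n^2\sqrt g\,\Lambda^2/\eps)$. The theorem follows from Lemma~\ref{l:detour}.
\end{proof}

\section{Proof of the Bounds for Uniform Entries}\label{s:uniform}

We now prove Main Theorem~\ref{t:uniform}. Put $L=\log n$ and $w_e=-x_e=-n\log a_e$. The $w_e$ are independent exponential variables with mean $n$, and in this section ``weight'' refers to them. Let $\omega=-\lambda$ be the minimum cycle mean. Then $c(W)=w(W)-\omega\ell(W)$ and $\mathcal E_n=\{\omega\leq1/e\}$.

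The total weight of $k$ given distinct edges is at most $z$ with probability at most $(z/n)^k/k!$. Hence the expected number of cycles of length $k$ and mean at most $z$ is at most
\begin{equation}\label{e:first}
\frac{(zk)^k}{k\cdot k!}\leq(ez)^kk^{-3/2}.
\end{equation}
So $\P(\omega\leq z)\to0$ as $z\to0$, uniformly in $n$. Also, $\omega$ is at most the least weight of a loop, which is exponential with mean $1$. Given $\eps$, we may therefore assume that $\omega$ lies between two positive constants depending only on $\eps$.

\subsection{The Upper Bound}

\begin{lemma}\label{l:connect}
There are an absolute constant $K_0$ and an integer $s=s(n)$ such that, with probability tending to $1$, every ordered pair of nodes is joined by a walk of length exactly $s$ and weight at most $K_0L$.
\end{lemma}

\begin{proof}
Fix nodes $u,v$, and split the remaining nodes into sets $U,U'$ of size at least $n/3$. Let $k=\lceil L\rceil$, and let $p$ be least with $2^pk\geq n^{2/3}$.

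We find disjoint sets $S_0,\dots,S_p\subseteq U$ with $|S_i|=2^ik$. The nodes of $S_0$ are reached from $u$ by edges of weight at most $200k$. The nodes of $S_{i+1}$ are reached from $S_i$ by edges of weight at most $200$. Each step examines new edges, and at least $n/4$ nodes of $U$ are still unused. The number of suitable nodes is thus binomial, with mean at least $25k$ for $S_0$ and at least $25|S_i|$ for $S_{i+1}$. By Chernoff's bound, a step fails with probability at most $\exp(-25k/8)\leq n^{-3}$.

In the same way we build $S'_0,\dots,S'_p\subseteq U'$ backwards from $v$. Some edge from $S_p$ to $S'_p$ has weight at most $1$, except with probability at most $\exp(-n^{1/3})$. This gives a walk from $u$ to $v$ of length $s=2p+3$ and weight $O(L)$. A union bound over $u$ and $v$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:robust2}
Let $0<\eps<1$. With probability at least $1-\eps$, every closed walk $Z$ satisfies $c(Z)\geq(\eps/g)\,w^{\off}(Z)$, where $w^{\off}(Z)$ is the total weight of its steps outside $C$.
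\end{lemma}

\begin{proof}
Fix a cycle $C_0$ of length $k$, and put $\eta=\eps/k$. On the set where $C_0$ is the unique critical cycle, multiply the weights of its edges by $1-\eta$. This map has Jacobian $(1-\eta)^k\geq1-\eps$ and does not decrease the density.

Let $w$ be a point of the image, and put $\omega_0=w(C_0)/k$. Write the inequality expressing that $C_0$ was critical before the map, and multiply it by $1-\eta$. For every closed walk $Z$ this gives
\[
w(Z)-\eta\,w^{\off}(Z)\geq\omega_0\ell(Z),
\]
with $w^{\off}$ taken relative to $C_0$. So $C_0$ is the unique critical cycle for $w$, and the claim holds for $w$. The images are disjoint, and we sum over $C_0$.
\end{proof}

Assume the conclusions of both lemmas. Every walk can be closed at a cost of at most $K_0L$, so every walk costs at least $-K_0L$. A walk along $C$ can be completed to a closed walk of cost zero, so it costs at most $K_0L$. We can go from $i$ to $C$ in $s$ steps, follow $C$ for any number of steps, and reach $j$ in $s$ more steps. Hence
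\begin{equation}\label{e:budget}
c_t^\infty(i,j)\leq F:=3K_0L\qquad\text{for all }i,j,t.
\end{equation}

Let $W$ have cost at most $F$ and at most $g+1$ stretches. Closing $W$ and applying Lemma~\ref{l:robust2} shows that its stretches have total weight at most $2Fg/\eps$. Each stretch $Y$ satisfies $\omega\ell(Y)=w(Y)-c(Y)\leq w(Y)+K_0L$. Therefore
\[
\off(W)\leq\frac{2Fg/\eps+(g+1)K_0L}{\omega}.
\]
Lemma~\ref{l:stretch} now gives the upper bound in~(i).

\subsection{The Lower Bounds}

Let $t=\lfloor\alpha L\rfloor$, where $0<\alpha<1$, and suppose that $T(A)\leq t$. By~\eqref{e:limit} and~\eqref{e:budget}, node $1$ reaches every other node by a path with at most $t$ edges and weight at most $F+\omega t\leq K'L$. Here $K'\geq1$ depends only on $\eps$. The expected number of such paths is at most
\[
\sum_{k\leq t}\frac{(K'L)^k}{k!}\leq n^{\alpha\log(eK'/\alpha)+o(1)}.
\]
This is less than $\sqrt n$ if $\alpha$ is small enough. By Markov's inequality, the probability that there are $n-1$ such paths tends to zero. The next lemma completes the proof of~(i).

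\begin{lemma}
If $n\geq2$, then almost surely $T(A)\geq g$.
\end{lemma}

\begin{proof}
For $g=1$ this holds because $c_0$ has infinite entries and $c_0^\infty$ has none. Let $g\geq2$.

An {\em excursion} is a nonempty walk $Y$ that has both ends on $C$, no other node on $C$, and no edge of $C$. Define $Y^\circ$ as in Lemma~\ref{l:stretch}. The {\em shift} of $Y$ is $\ell(Y)-\ell(Y^\circ)$ modulo $g$, and its {\em excess} is $c(Y)-c(Y^\circ)$. The excess is the cost of $Y$ closed along $C$ by fewer than $g$ edges. That closed walk decomposes into noncritical cycles. So excesses are positive, and only finitely many excursions have excess below a given bound.

A loop at a node of $C$ has nonzero shift. We can thus choose an excursion $Y$, from $u$ to $v$, of least excess among those with nonzero shift. The excess is a linear form in the weights, and the coefficient of an edge outside $C$ is its multiplicity in the excursion. Almost surely, then, excursions of equal excess have the same multiset of edges, and hence the same length and the same ends.

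Let $i$ follow $u$ on $C$, and let $j$ precede $v$. Go from $i$ to $u$ along $C$, follow $Y$, and go from $v$ to $j$ along $C$. This walk has length $t=2g-2+\ell(Y)$. Any walk from $i$ to $j$ of length congruent to $t$ contains an excursion with nonzero shift, so it costs at least as much. Equality forces it to contain exactly one excursion, with the ends and the length of $Y$. It then has length at least $t$. Hence $c_{t-g}(i,j)>c_t^\infty(i,j)$, and~\eqref{e:limit} gives $T(A)>t-g\geq g-1$.
\end{proof}

\subsection{The Length of the Critical Cycle}

It remains to insert the known behavior of $g$.

\begin{theorem}[Mathieu--Wilson~\cite{MW}, Ding--Sun--Wilson~\cite{DSW}]\label{t:DSW}
Give the edges of the complete digraph on $n$ nodes, without loops, independent exponential weights with mean $n$. Let $\omega^\circ$ be the minimum cycle mean, and let $g^\circ$ be the length of the cycle attaining it. Then $\P(\omega^\circ>1/e)\to\exp(-1+1/e)$. Conditionally on $\omega^\circ>1/e$, we have $\omega^\circ\to1/e$ in probability. Under the same conditioning, for every $\eps>0$ there is $K$ such that $K^{-1}L^3\leq g^\circ\leq KL^3$ with probability at least $1-\eps$ for all large $n$.
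\end{theorem}

The least weight of a loop is independent of the other edges and exceeds $1/e$ with probability $\exp(-1/e)$. Hence $\P(\omega>1/e)\to1/e$. Conditionally on $\omega>1/e$, the least weight of a loop exceeds $\omega^\circ$ with probability tending to $1$, and then $g=g^\circ$. So (iii) follows from (i) and Theorem~\ref{t:DSW}. Finally,~\eqref{e:first} shows that
\[
\P(\omega\leq1/e\text{ and }g>K)\leq\sum_{k>K}k^{-3/2},
\]
so (ii) also follows from~(i). This proves Main Theorem~\ref{t:uniform}.

\section{On the Precision of the Bounds}\label{s:precision}

\begin{proof}[Proof of Main Theorem~\ref{t:main}(ii)]
Let $q\geq200$ be even. A {\em necklace} has $q/2$ junction nodes in cyclic order, each joined to the next by two paths of length $2$ with distinct middle nodes. All its cycles have length $q$ and pass through all its junctions.

Take two disjoint necklaces $N_1,N_2$, with junctions $u_1$ and $u_2$, respectively. Add a new path of length $q$ from $u_1$ to $u_2$, and a new path of length $q+1$ back. These paths form a cycle $R$ of length $2q+1$, the only cycle not contained in a necklace. The digraph has $n=5q-1$ nodes. In the notation of Section~\ref{s:transfer}, put $y_e=0$ on the necklaces and $y_e=-\kappa$ on $R$.

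Let $\lambda_i$ be the maximum cycle mean of $N_i$. Then $q\lambda_i$ is a sum of $q/2$ independent terms, each the maximum of two independent centered Gaussian variables of variance $2$. So $\lambda_1$ and $\lambda_2$ are independent and identically distributed, with mean $(2\pi)^{-1/2}$ and variance at most $1/q$. By Chebyshev's inequality, each lies within $2/\sqrt q$ of its mean with probability at least $3/4$. This interval is contained in $[1/4,\infty)$.

Cut the interval into $k=\lfloor1/(4\eps)\rfloor$ equal parts. By the Cauchy--Schwarz inequality, $\lambda_1$ and $\lambda_2$ fall in the same part with probability at least $9/(16k)$. Independently, the mean weight of $R$ is at most $-\kappa$ with probability $1/2$. Thus, with probability at least $1/(4k)\geq\eps$,
\[
|\lambda_1-\lambda_2|\leq\frac4{k\sqrt q}\qquad\text{and}\qquad
c(R)\geq(2q+1)\Big(\kappa+\frac14\Big)\geq\frac{(1+\kappa)q}2 .
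\]

Assume this event, and by symmetry that $\lambda_1>\lambda_2$. Then $C$ lies in $N_1$ and $g=q$. Let $t$ be the least multiple of $q$ with $t\geq T(A)$. Circling the best cycle of $N_2$ gives $c_t(u_2,u_2)\leq4t/(k\sqrt q)$.

On the other hand, decompose into cycles a closed walk from $u_2$ that meets $C$. At least one of them is $R$, and the length of the walk is congruent modulo $q$ to the number of copies of $R$. If the length is divisible by $q$, there are at least $q$ copies. Hence $c_t^\infty(u_2,u_2)\geq(1+\kappa)q^2/2$.

By~\eqref{e:limit}, $t\geq(1+\kappa)kq^{5/2}/8$. Since $T(A)>t-q$ and $k\geq1/(8\eps)$, we obtain
\[
T(A)\geq\frac{(1+\kappa)\,q^{5/2}}{128\,\eps}.
\]
As $q\geq n/5$, this proves the claim.
\end{proof}

\begin{remark}
In this example $\E T(A)=\infty$, so no bound on the expected transient can replace Main Theorem~\ref{t:main}(i). For $\kappa=0$ the example also shows that identically distributed weights can exceed Wielandt's bound by a factor of order $\sqrt n$, while the critical rows obey that bound by~\cite{MNSS}.
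\end{remark}

Two gaps remain. The two parts of Main Theorem~\ref{t:main} differ by the factor $\log^2(n/\eps)$, and we do not know whether it can be removed. In Main Theorem~\ref{t:uniform}(iii) we have not determined the exponent of $\log n$. The exponent $6$ comes from the term $g^2$ in Lemma~\ref{l:stretch}, which allows as many as $g$ returns to the critical cycle. Lowering it by this method requires a better bound on the number of such returns.

\end{document}
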